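\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Bounds Beyond $n^{3/2}$ for Monotone Graph Properties\\ with a Small Witness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The randomized Aanderaa-Karp-Rosenberg conjecture says that every nontrivial
monotone property of $n$-vertex graphs requires $\Omega(n^2)$ queries.
The best known general bound is $\Omega(n^{3/2})$.
We prove bounds with a larger exponent for two classes of properties.
First, we show that $n^{8/5-\eta}$ queries are needed whenever the threshold of
the property is not polynomially close to 0 or 1.
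Next, we use this to prove our main result: $n^{3/2+\e}$ queries are needed,
whatever the threshold, if some graph with at most $n^{1-\gamma}$ non-isolated
vertices has the property.
Finally, we deduce that any improvement of the exponent $3/2$ for bipartite
properties would improve it for all graph properties.
The earlier reduction between these two problems stopped at $n^{3/2}$.
\end{abstract}

\section{Motivation and summary of results}

A basic question about any query model is how much it can save on the
monotone graph properties. Here the input is a graph on $n$ vertices, a query
reveals whether a given pair is an edge, and the property is non-constant,
invariant under relabeling, and preserved when edges are added.
Deterministic algorithms need $\Omega(n^2)$ queries~\cite{rv}.
Buhrman, Cleve, de Wolf, and Zalka~\cite{bcwz} showed that quantum algorithms
can do better, with $O(n^{3/2})$ queries for a suitable property in the
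zero-error model and $O(n)$ in the bounded-error model.
The latter is optimal~\cite{abkrt}.

The classical side of this comparison is still open.
The bounded-error randomized complexity $R_2(f)$ is conjectured to be
$\Omega(n^2)$ for every such property $f$.
Yao~\cite{yao} proved the first superlinear bound, King~\cite{king} reached
$n^{5/4}$, and Hajnal~\cite{hajnal} reached $n^{4/3}$ (see also~\cite{ck}).
Very recently Sun and Wang~\cite{sw} obtained $\Omega(n^{3/2})$.

Several methods stop at this exponent. Lower bounds on the degree of
zero-error polynomials cannot pass it in general~\cite{bcwz}.
Packing arguments based on degrees stop when both graphs have degree
$\sqrt n$. Gr\"oger's reduction from graph properties to bipartite
properties~\cite{groeger} also works only up to $n^{3/2}$.
The obstacle for such a reduction is a property with a \emph{witness on few
vertices}, that is, an accepted graph in which almost all vertices are
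isolated. Our main result passes $n^{3/2}$ for exactly these properties.

\begin{theorem}\label{main}
For every $\gamma>0$ there is an $\e>0$ such that the following holds for all
large $n$. If a nontrivial monotone property $f$ of $n$-vertex graphs accepts
some graph with at most $n^{1-\gamma}$ non-isolated vertices, then
$R_2(f)\ge n^{3/2+\e}$.
\end{theorem}

Nothing is assumed about the other accepted graphs.
The bound also holds for zero-error algorithms, and for directed graphs
(restrict the input to symmetric digraphs).
It removes the cap on the reduction to the bipartite problem:

\begin{corollary}\label{transfer}
Suppose that for some $c>0$, all nontrivial monotone properties of bipartite
graphs with sides $m$ and $m'\in\{m,m+1\}$ have $R_2\in\Omega(m^{3/2+c})$.
Then for some $c'>0$, all nontrivial monotone graph properties have
$R_2\in\Omega(n^{3/2+c'})$.
\end{corollary}

The proof is organized around the \emph{threshold} of $f$, the value $p$ at
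which $f$ accepts the random graph $G(n,p)$ with probability $1/2$.
For $p\le1/2$, Friedgut, Kahn, and Wigderson~\cite{fkw} proved the zero-error
bound $\Omega(n^2/\max(pn,\log n))$, and O'Donnell, Saks, Schramm, and
Servedio~\cite{osss} proved $\Omega(n^{4/3}/p^{1/3})$.
Neither passes $n^{3/2}$ unless $p<n^{-1/2}$.
We prove a bound for the opposite end of the range.

\begin{theorem}\label{dense}
For every $\eta>0$ there is an $\alpha>0$ such that for all large $n$, every
monotone graph property with threshold in $[n^{-\alpha},1-n^{-\alpha}]$ has
$R_2(f)\ge n^{8/5-\eta}$.
\end{theorem}

The inequalities of~\cite{osss} and of Schramm and Steif~\cite{ss} concede
everything to the algorithm as soon as it queries one relevant variable.
For general functions this is realistic, since one variable can point to the
next~\cite{bsw}. We show that in a dense random graph, a bounded number of
relevant edges is of little help in locating the others.

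Two combinatorial arguments then deal with the extreme thresholds.
If the threshold is close to 0, we hide a 0-certificate in a sparse random
graph, where the algorithm cannot find it (Section~\ref{secsmall}).
If it is close to 1, we break the witness into cliques and pack them against
a sparse 0-certificate (Section~\ref{seclarge}).
The use of packing goes back to Yao~\cite{yao}. Two of our steps adapt ideas
from~\cite{sw}, and we say so where they occur.

We do not improve the exponent for \emph{all} properties.
The case left open is that of a property whose threshold is polynomially
close to 0 or 1, and for which all witnesses, both for the property and for
its dual, span $n^{1-o(1)}$ vertices.
The $\e$ in Theorem~\ref{main} is very small, and we have not optimized it.

\section{Basic definitions and terminology}

We identify a graph on a vertex set $V$ with its edge set, and with a string
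$x$ indexed by the $\binom n2$ pairs.
A property is a function $f(x)\in\{0,1\}$, always monotone and invariant under
relabeling. $R_2(f)$ is the least worst-case number of queries of a randomized
algorithm that errs with probability at most $1/3$ on every input.
We assume that no pair is queried twice. Logarithms are natural.

The \emph{dual} property is $f^*(x)=1-f(\bar x)$, where $\bar x$ is the
complement of $x$. It has the same complexity as $f$, and no graph accepted by
$f$ is edge-disjoint from a graph accepted by $f^*$.
For $m\le n$, let $f_m$ be the property of $m$-vertex graphs obtained by
keeping the other $n-m$ vertices isolated. Then $R_2(f_m)\le R_2(f)$.

We use the following standard fact throughout.
If $f(x)\ne f(y)$, then on input $x$ an algorithm for $f$ must, with
probability at least $1/3$, query a pair on which $x$ and $y$ differ.
Hence if $R_2(f)\le T$, then a minimal accepted graph has at most $3T$ edges
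and a maximal rejected graph misses at most $3T$ pairs.

Let $\mu_p$ be the law of $G(n,p)$.
Put $\chi_e=(x_e-p)/\sqrt{p(1-p)}$ and $\chi_H=\prod_{e\in H}\chi_e$.
Every function has an orthonormal expansion $g=\sum_H\hat g(H)\chi_H$.
We write $\E_e$ for averaging over $x_e$, and define
$$
\partial_Fg=\sum_{H\supseteq F}\hat g(H)\chi_{H\setminus F},\qquad
\N_sg=\sum_He^{-s|H|}\hat g(H)\chi_H,\qquad
\Dir(g)=\sum_H|H|\hat g(H)^2.
$$
The noise operator $\N_s$ resamples each pair with probability $1-e^{-s}$.
A pair is \emph{pivotal} in $x$ if flipping it changes $f(x)$.

\section{Thresholds far from 0 and 1}\label{secdense}

In this section we prove Theorem~\ref{dense}. Fix $\eta\in(0,1/10)$ and put
$$
\delta=n^{-2/5-\eta},\qquad M=n^{2/5}.
$$
Assume $n^{-\alpha}\le p\le1/2$, where $\alpha$ is small enough in terms of
$\eta$. All expectations are under $\mu_p$.

A quantity is \emph{negligible} if it is $O(n^{-c})$ for every $c$.
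We write $A\lesssim B$ if $A\le\Lambda B+\nu$, where $\nu$ is negligible and
$\Lambda=(p^{-1}\log n)^{C}$ with $C$ depending only on $\eta$.
When $A$ and $B$ are random, $\nu$ may be a nonnegative random variable with
negligible mean.

An algorithm is \emph{symmetric} if it starts by relabeling the vertices at
random. Let $a_e(x)$ be the probability that it queries $e$ on input $x$.
With $\delta n^2$ queries, the mean of $a_e$ is $O(\delta)$.
The next lemma, proved in the appendix, says that reweighting the input by the
square of a low-degree function cannot make $a_e$ much larger.

\begin{lemma}\label{key}
Consider a symmetric algorithm with at most $\delta n^2$ queries.
Let $|g|\le1$ be invariant under the vertex permutations that preserve the
pair $e$, and let $\sum_{|H|>M}\hat g(H)^2$ be negligible. Then
$\E[a_eg^2]\lesssim\delta\,\E[g^2]$.
\end{lemma}

We also need two known inequalities.
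The first is the two-function inequality of~\cite{osss}: for a Boolean function
$f$ and a decision tree with output $A\in\{0,1\}$, under any product
distribution,
\begin{equation}\label{osss}
\mathrm{Cov}(f,A)\le\sum_e\Pr[e\mbox{ is queried}]\cdot\Pr[e\mbox{ is pivotal}].
\end{equation}
The second is a consequence of the Stroock-Varopoulos inequality
(see~\cite{ds}): for $u\ge0$ and $r\ge2$,
\begin{equation}\label{sv}
-\frac{d}{dt}\E[(\N_tu)^r]\ \ge\ 2\,\Dir\big((\N_tu)^{r/2}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dense}]
Since $\eta$ is arbitrary, it suffices to refute $R_2(f)\le n^{8/5-2\eta}$.
By duality we may assume that the threshold $p$ is at most $1/2$.
Repetition gives a symmetric algorithm with at most $\delta n^2$ queries and
error at most $n^{-3}$. Let $A$ be its output, and put $\rho=(\log n)^4/M$.

Let $\beta$ be the probability that a given pair is pivotal.
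The Poincar\'e inequality gives $\beta\ge n^{-2}$, so $\E[a_e]\ge n^{-3}$.
By monotonicity, $\hat f(\{e\})=\beta\sqrt{p(1-p)}$. As in~\cite{os},
$$
\sum_e\hat f(\{e\})\le\E\Big[A\sum_{e\ \rm queried}\chi_e\Big]+1
\le\sqrt{\delta n^2}+1 ,
$$
and therefore
\begin{equation}\label{infl}
\tbinom n2\beta=O\big(n^{4/5}p^{-1/2}\big).
\end{equation}

\medskip\noindent{\bf Step 1: $f$ is sensitive to noise $\rho$.}
Let $g=\N_\rho f-1/2$, and let $\tau_t$ consist of the coins and the first $t$
answers. If the $t$th query is $e$, then the martingale $\E[g\mid\tau_t]$ has
increment $\chi_e\E[\partial_eg\mid\tau_{t-1}]$.
It starts at $\E[g]=0$ and its final value determines $\E[Ag]$.
Applying Lemma~\ref{key} to each $\partial_eg$ gives
$$
\E[Ag]^2\le\sum_e\E[a_e(\partial_eg)^2]\lesssim\delta\,\Dir(g)\le\delta/\rho .
$$
Here $\delta/\rho\le n^{-\eta}$, so $\E[fg]=o(1)$ for small $\alpha$.

Let $J$ contain each pair independently with probability $1-e^{-\rho}$.
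The expected variance of $f$ given the values outside $J$ is
$1/4-\E[fg]=1/4-o(1)$.
Apply~(\ref{osss}) to this restriction and average.
Since $a_e$ does not depend on $x_e$, we obtain
\begin{equation}\label{cond}
\frac15\le\rho\sum_e\E\big[\one[e\mbox{ is pivotal}]\cdot\N_\rho a_e\big].
\end{equation}

\medskip\noindent{\bf Step 2: after noise $\rho$, the algorithm cannot find $e$.}
Fix $r=2\lceil4/\eta\rceil$.
The quantity $\E[(\N_ta_e)^r]$ decreases with $t$ and lies in $[n^{-3r},1]$.
Integrating~(\ref{sv}), we find $t\in[\rho/2,\rho]$ such that $q=\N_ta_e$ and
$g=q^{r/2}$ satisfy
$$
\Dir(g)\le(3r\log n/\rho)\,\E[g^2].
$$
Let $s=\rho/\log^2n$ and $g'=\N_sg$.
Then $\|g-g'\|_2^2\le s\Dir(g)=o(\|g\|_2^2)$, and $g'$ has negligible weight
above degree $M$.

Note that $q$ is itself the query probability of a symmetric algorithm, namely
the one that resamples each answer with probability $1-e^{-t}$.
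So Lemma~\ref{key} gives $\E[qg'^2]\le2\Lambda\delta\,\E[g^2]$.
Put $\theta=20\Lambda\delta$.
Then $\|g'\one[q>\theta]\|_2^2\le\|g\|_2^2/10$, and hence
$\|g\one[q>\theta]\|_2^2\le\|g\|_2^2/2$.
This says that $\E[q^r]\le2\theta^r$. Thus $\|\N_\rho a_e\|_r\le2\theta$.

\medskip\noindent{\bf Step 3.}
By H\"older's inequality, each term of~(\ref{cond}) is at most
$2\theta\beta^{1-1/r}\le2\theta\beta n^{\eta/4}$.
Together with~(\ref{infl}) this gives
$$
\frac15=O\big(\rho\cdot n^{4/5}p^{-1/2}\cdot\Lambda\delta\cdot n^{\eta/4}\big)
=O\big(\Lambda p^{-1/2}n^{-3\eta/4}\log^4n\big).
$$
This is false when $\alpha$ is small enough and $n$ is large.
\end{proof}

\section{Thresholds close to 0}\label{secsmall}

Here we show that a property of low complexity cannot have a small threshold
once most vertices are isolated.
The first step gives an exponentially small lower bound on the rejection
probability. It can be viewed as a version of the swap bound
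of~\cite[Lemma~6]{sw} in a sparse random background.

\begin{lemma}\label{peel}
Fix $\e\in(0,1/10)$ and let $n$ be large.
If $f$ is nontrivial and $R_2(f)\le n^{3/2+\e}$, then $f_{\lfloor n/4\rfloor}$
rejects $G(\lfloor n/4\rfloor,n^{-3\e})$ with probability at least $2^{-n}$.
\end{lemma}

\begin{proof}
Write $K=n^{1/2+\e}$, $T=nK$, and $\rho=n^{-3\e}$.
The complement of a maximal rejected graph has at most $3T$ edges, so it has
$n'=\lceil n/2\rceil$ vertices of degree at most $\Delta=24K$.
Let $H$ be the graph it induces on them.
Then $f_{n'}$ rejects every graph that is edge-disjoint from a copy of $H$.

Let $Y\sim G(n',\rho)$ and let $\pi$ be an independent random permutation.
For a vertex set $S$, let $b(S)$ be the probability that $f_{n'}$ rejects
$x=Y\setminus\pi H[S]$. For the full vertex set, $b(S)=1$.
We claim:
\begin{quote}
If $|S|\ge n'/2$ and $b(S)\ge2^{-n}$, then $b(S-v)\ge b(S)/2$ for some $v\in S$.
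\end{quote}
Given the claim, we can delete vertices one at a time until $|S|<n'/2$, while
keeping $b(S)\ge2^{-n}$.
Outside $\pi S$, the graph $x$ is a plain random graph on at least $n/4$
vertices. The lemma follows by monotonicity.

Suppose the claim fails, and run the algorithm on $x$.
Say that a vertex is \emph{touched} once a pair of $Y\cap\pi H[S]$ containing it
has been queried. Condition on $x$ being rejected.
For each $v\in S$, restoring the removed pairs at $\pi(v)$ makes the graph
accepted with probability at least $1/2$.
So $\pi(v)$ is touched with probability at least $1/6$.
It follows that at least $|S|/12\ge n/48$ vertices are touched with probability
at least $1/12$. Without the conditioning, this event has probability at least
$2^{-n}/12$. We show that it is much less likely.

Given $\pi$, each query lies in $Y$ with probability $\rho$, independently of
the past. So at most $2\rho T$ queries lie in $Y$, except with probability
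$e^{-\rho T/3}\le2^{-2n}$.

Now fix $Y$ and the coins. Call a query \emph{new} if it touches a vertex for
the first time. Our event requires $k=\lfloor n/96\rfloor$ new queries.
The run up to the $k$th of them is determined by two pieces of data:
the positions of the new queries among the queries in $Y$, and the values of
$\pi^{-1}$ on the newly touched vertices.
There are at most $\binom{\lfloor2\rho T\rfloor}{k}$ choices for the positions.
A new query that touches one new vertex allows at most $\Delta$ values, and one
that touches two allows at most $n'\Delta$ pairs of values.
Any $l\le2k$ prescribed values of $\pi^{-1}$ occur with probability at most
$(2/n')^l$. The total probability is therefore at most
$$
\left(\frac{2e\rho T}{k}\cdot\frac{4\Delta}{n'}\right)^k
=\big(O(\rho K^2/n)\big)^k=\big(O(n^{-\e})\big)^k\le2^{-2n}.
$$
This is a contradiction.
\end{proof}

To turn the probability $2^{-n}$ into a constant, we use Shearer's
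inequality~\cite{cgfs} for relative entropy. If $\mu$ is a product measure and
each coordinate lies in at most $k$ of the sets $S_1,S_2,\ldots$, then the
marginals of any distribution $\nu$ satisfy
$\sum_iD(\nu_{S_i}\|\mu_{S_i})\le k\,D(\nu\|\mu)$.

\begin{theorem}\label{small}
Fix $\gamma,\e\in(0,1/10)$. Let $m=\lceil n^{1-\gamma/2}\rceil$ and
$c=\lceil9/\gamma\rceil$. If $f$ is nontrivial and $R_2(f)\le n^{3/2+\e}$, then
$f_m$ rejects $G(m,n^{-3\e c})$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Let $\rho=n^{-3\e}$, $m_1=\lfloor n/4\rfloor$, and
$m_2=\lceil n^{1-\gamma/4}\rceil$.
By Lemma~\ref{peel}, the law of $G(m_1,\rho)$ conditioned on rejection has
relative entropy at most $n$.
Its marginal on any $m_2$ vertices is supported on graphs rejected by
$f_{m_2}$. Apply Shearer's inequality to all $m_2$-sets.
It shows that $f_{m_2}$ rejects $G(m_2,\rho)$ with probability at least
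$e^{-L}$, where $L=n(m_2/m_1)^2=O(m)$.

Reveal a sample of $G(m,\rho^c)$ one vertex at a time.
Let $P_i$ be the probability that $f_{m_2}$ rejects $G(m_2,\rho)$, conditioned on
its first $i$ vertices inducing the graph revealed so far.
Suppose $P_i\ge2^{-i}e^{-L}$.
Conditioning further on rejection gives a law of relative entropy at most
$L+m$. Under this law, the neighborhoods of the $m_2-i$ other vertices among the
first $i$ are identically distributed, and they use disjoint sets of pairs.
So each of them has relative entropy at most
$(L+m)/(m_2-m)=O(n^{-\gamma/4})$.

Let $\phi$ be the density of the neighborhood of vertex $i+1$ with respect to
$\mu_\rho$. It is a decreasing function, and $P_{i+1}=P_i\,\phi(y)$ when the next
revealed neighborhood is $y$.
The relative entropy equals $\E[\phi\log\phi-\phi+1]$.
The integrand is nonnegative, and it exceeds $1/7$ on the increasing event
$B=\{\phi<1/2\}$. Hence $\mu_\rho(B)=O(n^{-\gamma/4})$.

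If the intersection of $c$ independent samples from $\mu_\rho$ lies in $B$, then
each of them does. Thus $\mu_{\rho^c}(B)\le\mu_\rho(B)^c\le n^{-2}$.
By a union bound, $P_m>0$ with probability $1-o(1)$.
In that case the revealed graph is contained in a rejected graph.
\end{proof}

\section{Thresholds close to 1}\label{seclarge}

A threshold close to 1 gives the dual property a witness with few edges.
For zero-error algorithms this is immediate, as in~\cite{fkw}.
For bounded error we need a short argument.

\begin{lemma}\label{sparse}
Let $n$ be large, $n\le T\le n^2$, and $q\ge n^{-1/2}$.
If $R_2(f)\le T$ and $f$ accepts $G(n,q)$ with probability at least $1/2$, then
$f$ accepts a graph with at most $70qT$ edges.
\end{lemma}

\begin{proof}
Let $Y\sim G(n,q)$ and $t=\lceil11qT\rceil$, and fix the coins of the algorithm.
Suppose that on some input $x\subseteq Y$ it queries $t$ edges of $Y$.
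There are $2^t$ possible strings of answers to the first $t$ such queries.
For a fixed string, the run can be simulated from $Y$ alone, and each query lies
in $Y$ with probability $q$ independently of the past.
So such an $x$ exists with probability at most
$2^t\binom{\lfloor T\rfloor}tq^t\le2^{-t}$.

For each accepted $Y$, choose a minimal accepted subgraph and use it as the
input. Each of its edges is queried with probability at least $1/3$.
Its expected size, counted as 0 when $Y$ is rejected, is therefore at most
$3(t+T2^{-t})\le3(t+1)$.
So for some accepted $Y$ its size is at most $6(t+1)\le70qT$.
\end{proof}

Next we break a small witness into cliques.
The first claim in the proof adapts the counting argument of Gr\"oger, as used
in~\cite[Lemma~11]{sw}. The second is a decoy argument in the style of
Yao~\cite{yao}. The marked cliques below are what allows the two to be
combined.

\begin{lemma}\label{cliques}
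Let $R_2(f)\le nK$ with $1\le K\le n/10^6$, and put $d=\lceil3000K\rceil$.
If $f$ accepts a graph with at most $n/100$ non-isolated vertices, then it
accepts a disjoint union of cliques, each of size less than $4d$, on at most
$n/5$ vertices.
\end{lemma}

\begin{proof}
A \emph{piece} is a graph on $s\ge d$ vertices with $\lfloor s/d\rfloor$ marked
vertex-disjoint $d$-cliques. Its \emph{weight} is $\lfloor s/d\rfloor$.
A \emph{configuration} is a disjoint union of pieces of total weight
$\ell=\lfloor n/(10d)\rfloor$, with all other vertices isolated.
Its pieces cover at most $n/5$ vertices.

Compare pieces first by size and then by number of edges.
Compare configurations lexicographically, with their pieces listed from largest
to smallest. Some configuration with all pieces of size at most $n/100$ is
accepted. Let $X$ be a least accepted configuration, and let $G\subseteq X$ be a
minimal accepted graph. It suffices to show that all pieces of $X$ have size less
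than $4d$.

\medskip\noindent{\bf Claim 1.}
\emph{In a piece $C$ of size $s>d$, every vertex has degree at least $s/2$ in $G$.}

Let $v\in C$ have degree $t$ in $G$.
Replace $C$ by a clique on $C-v$.
The result lies in a smaller configuration (add a $d$-clique if the weight has
dropped), so it is rejected.
It has at least $4n/5$ isolated vertices.
Joining any one of them to any $t$ vertices of the new clique creates a copy of
$G$. A maximal rejected graph containing it therefore misses at least
$(4n/5)(s-t)$ pairs. This is at most $3nK$, so $t\ge s-4K\ge s/2$.

\medskip
Since $G$ has at most $3nK$ edges, the pieces of size greater than $d$ cover at
most $12nK/d$ vertices. Their total weight is thus at most $\ell/2$.
So at least $\ell/2$ pieces are plain $d$-cliques.

\medskip\noindent{\bf Claim 2.}
\emph{The largest piece $C$ has size $s<4d$.}

Suppose $s\ge4d$. By Claim~1, the number $u$ of edges of $C$ outside its marked
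cliques is at least $s^2/4-sd/2\ge s^2/8$.
Let $w$ be the weight of $C$, and let $r=\lfloor\ell/(2w)\rfloor\ge n/(30s)$.
Replace $C$ and $(r-1)w$ plain $d$-cliques by $r$ copies of $C$.
From each copy delete one of the $u$ unmarked edges, independently and uniformly
at random.

This is a smaller configuration, so it is rejected.
Restoring any one deleted edge creates a copy of $X$, because the other $r-1$
pieces still contain their marked cliques.
Hence the algorithm finds each deleted edge with probability at least $1/3$.
It finds it within its first $u/6$ queries to unmarked edges of that copy with
probability at most $1/6$.
So it makes at least $u/36$ queries in each copy on average. This gives
$$
nK\ge ru/36\ge ns/8640>nK,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{large}
Let $n$ be large, and let $f$ and $K$ be as in Lemma~\ref{cliques}.
If $q\ge n^{-1/2}$ and $f$ rejects $G(n,1-q)$ with probability at least $1/2$,
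then $qK^2\in\Omega(n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{sparse}, $f^*$ accepts a graph $H$ with at most $70qnK$ edges.
At least $n/2$ vertices have degree at most $280qK$ in $H$.
Place the cliques from Lemma~\ref{cliques} on these vertices, one vertex at a
time, so that no clique contains an edge of $H$.
Each step must avoid at most $n/5$ used vertices and at most $4d\cdot280qK$
neighbors in $H$.
The process cannot succeed, since it would give edge-disjoint graphs accepted by
$f$ and by $f^*$. Hence $1120\,dqK\ge3n/10$.
\end{proof}

\section{Complexity of properties with a small witness}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\le1/2$ be the constant of Theorem~\ref{dense} for the exponent
$1.55$. Decreasing $\gamma$ only strengthens the statement, so assume
$\gamma\le\alpha/10$. Put $c=\lceil9/\gamma\rceil$ and $\e=\alpha/(6c)$.

Suppose that $R_2(f)\le n^{3/2+\e}$.
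Let $m=\lceil n^{1-\gamma/2}\rceil$.
Then $f_m$ is nontrivial and has a witness on at most $m/100$ vertices.
Let $p$ be its threshold. By Theorem~\ref{small},
$p\ge n^{-\alpha/2}\ge m^{-\alpha}$. We distinguish two cases.

{\bf Case 1: $p\le1-m^{-\alpha}$.}
Theorem~\ref{dense} gives $R_2(f_m)\ge m^{1.55}\ge n^{1.51}$, which exceeds
$n^{3/2+\e}$.

{\bf Case 2: $p>1-m^{-\alpha}$.}
Apply Theorem~\ref{large} to $f_m$, with $q=m^{-\alpha}$ and $K=n^{3/2+\e}/m$.
It gives $qK^2\in\Omega(m)$.
But $qK^2/m\le n^{-\alpha/2+2\e+3\gamma/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transfer}]
Choose $\gamma>0$ with $(1-\gamma)(3/2+c)>3/2$.
Let $k$ be the size of the smallest clique accepted by $f$ or by $f^*$, say by
$f$. If $k\le n^{1-\gamma}$, apply Theorem~\ref{main}.

Otherwise choose disjoint vertex sets $A$ and $B$ as follows.
If $k-1\le n/2$, both have size $k-1$.
If not, they have sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
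Make $A$ a clique, leave the pairs in $A\times B$ free, and fix all other pairs to
be absent. With no free edges, the graph is rejected.
With all of them, it is accepted: in the first case it contains a $k$-clique,
and in the second its complement is a clique on fewer than $k$ vertices, which
$f^*$ rejects.
This is a nontrivial bipartite property with sides $\Omega(n^{1-\gamma})$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{key}}

We keep the conventions of Section~\ref{secdense}.
Transport $g$ by relabeling to a function $g_e$ for every pair $e$.
By symmetry it suffices to prove, for each deterministic tree with at most
$\delta n^2$ queries, that
\begin{equation}\label{goal}
\sum_e\E\big[\one[e\mbox{ is queried}]\,g_e^2\big]\lesssim\delta\sum_e\E[g_e^2].
\end{equation}
The idea is to sort the monomials $\chi_H$ of $g_e$ by the size of a greedy
matching among the queried pairs of $H$.
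A matching of size $i$ will cost a factor $(\delta M)^i=n^{-\eta i}$.
Put
$$
j=\lceil3/\eta\rceil,\qquad k=2j+2,\qquad
\lambda=p^k/\log^6n,\qquad\delta'=2\delta/\lambda .
$$
For small $\alpha$ we have $\delta'\le\lambda$, and $\delta'\lesssim\delta$.

We first give the tree some extra queries, which only increases the left side
of~(\ref{goal}). A vertex becomes \emph{heavy} when the original tree has made
$\lambda n$ queries at it. We then \emph{complete} it at once, by querying all its
remaining pairs. The order is given by independent uniform timestamps
$t(w,v)\in[0,1]$, one for each ordered pair.

There are at most $\delta'n$ heavy vertices and at most $2\delta'n^2$ queries.
A vertex has at most $2\lambda n$ queried pairs until its completion starts.
The timestamps affect only the order within each completion.

The following lemma, proved in Appendix~\ref{appcount}, is where the density of
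the graph is used.
For a tuple $W$ of distinct vertices, let $\partial W$ be the set of pairs with
exactly one endpoint in $W$.
A family of functions $h_W$ is \emph{equivariant} if $h_{\pi W}(\pi x)=h_W(x)$ for
all vertex permutations $\pi$.

\begin{lemma}\label{count}
Let $W=(w_1,\ldots,w_l)$ range over tuples of distinct vertices, where $l\le k$.
Let $h_W\ge0$ be an equivariant family of polynomially bounded functions of the
values on $\partial W$.
Give each $w_a$ a \emph{cut time}, by a rule that depends only on $a$: it is $0$,
or $\infty$, or the time at which a specified pair $w_aw_b$ is queried
($\infty$ if it never is).
Define $z$ on $\partial W$ by $z_{wv}=x_{wv}$ if $wv$ is queried before the cut time
of $w\in W$, and by a fresh $p$-biased bit otherwise. Then for $2i\le l$,
$$
\sum_W\E\big[\one[w_1w_2,\ldots,w_{2i-1}w_{2i}\mbox{ are queried}]\,h_W(z)\big]
\lesssim\delta^i\sum_W\E[h_W].
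$$
\end{lemma}

We also use a martingale bound of Pinelis~\cite[Theorem~3.4]{pinelis}.
Suppose a martingale in a Hilbert space starts at 0, has increments of norm at
most $b$, and has total conditional variance at most $b^2$.
Then for $r\ge10$, its norm ever exceeds $rb$ with probability at most $2e^{-r}$.

\medskip\noindent{\bf Step 1: splitting $g_e$.}
Fix $e$ and the timestamps, write $g=g_e$, and let $e_1,e_2,\ldots$ be the queries.
For a vertex set $U$ and a graph $H$, define $U_t(H)$ by scanning
$e_t,e_{t-1},\ldots,e_1$ in this \emph{reverse} order.
Start from $U$, and add the endpoints of $e_s$ whenever $e_s\in H$ and $e_s$ is
disjoint from the current set.

A \emph{state} is a triple $\sigma=(F,U,U')$ consisting of a set of pairs and two
vertex sets. Given a weight $\omega$, let
$$
X_t^\sigma=\sum_{H\supseteq F}\omega\big(U_t(H),U'_t(H)\big)\,
\hat g(H)\chi_{H\setminus F}.
$$
We use this only at times when no pair of $F$ has been queried.
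We need two weights:
$$
\omega_1(U,U')=\one[|U|\le2j],\qquad
\omega_2(U,U')=\one[|U|\le2j]-\one[|U'|\le2j].
$$
Let $G_t$ be $X_t^\sigma$ for $\omega_1$ and $\sigma=(\emptyset,e,e)$, so that
$G_0=g$. If $e_t$ meets $e$, then $G_t=G_{t-1}$. Otherwise
$$
G_{t-1}-G_t=\chi_{e_t}X_{t-1}^{\sigma_t},
$$
where we use $\omega_2$ and $\sigma_t=(\{e_t\},e,e\cup e_t)$.
There are fewer than $n^2$ queries.
Writing $G$ for the final $G_t$, Cauchy-Schwarz gives
\begin{equation}\label{split}
\E\big[\one[e\mbox{ is queried}]\,g^2\big]\le
2\,\E\big[\one[e\mbox{ is queried}]\,G^2\big]
+2n^2\,\E\sum_t\big(X_{t-1}^{\sigma_t}\big)^2 .
\end{equation}

\medskip\noindent{\bf Step 2: a recurrence.}
A pair is \emph{inert} for $\sigma$ if it meets both $U$ and $U'$.
For a pair $d$ that is not inert, let $\sigma+d$ be obtained by adding $d$ to $F$,
and adding its endpoints to each of $U,U'$ that is disjoint from $d$.
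If $e_t$ is inert, then $X_t^\sigma=X_{t-1}^\sigma$. Otherwise
\begin{equation}\label{rec}
X_t^\sigma=\E_{e_t}X_{t-1}^\sigma+\chi_{e_t}X_{t-1}^{\sigma+e_t}.
\end{equation}
Also $X_0^\sigma=\omega(U,U')\,\partial_Fg$.

We describe the states that arise. With $\omega_1$ we always have $U=U'$, and $F$
is a matching disjoint from $e$.
With $\omega_2$ we always have $|U\triangle U'|\in\{0,2\}$.
Indeed, a pair added to only one of the sets meets the symmetric difference.
It either cancels both vertices there, or replaces one of them by its other
endpoint. Once both sets have more than $2j$ vertices, $X^\sigma$ vanishes.

So the recurrence has bounded depth, and all the $X_t^\sigma$ are polynomially
bounded. Put $W=U\cup U'$. This set contains all endpoints of $F$, and the states
with $\omega(U,U')\ne0$ are of two kinds:
\begin{enumerate}
\item For $\omega_1$, the set $F$ is a matching of size $i<j$, and $W$ consists of
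its endpoints and those of $e$.
\item For $\omega_2$, one of $U,U'$ contains the other and has $2j+2$ vertices.
So $F$ contains a matching of size $j$, and $W$ consists of its endpoints and
those of $e$.
\end{enumerate}
In both cases the matching is disjoint from $e$, and $|W|\le k$.

\medskip\noindent{\bf Step 3: bounding the norms.}
Let $\F_t^\sigma$ be generated by the first $t$ answers and the values of all pairs
that are inert for $\sigma$. We claim that, for all $t$ simultaneously,
\begin{equation}\label{norm}
\E\big[(X_t^\sigma)^2\mid\F_t^\sigma\big]\lesssim
\E\big[(X_0^\sigma)^2\mid\F_0^\sigma\big]
+\sum_{s}\E\big[(X_{s-1}^{\sigma+e_s})^2\mid\F_{s-1}^\sigma\big],
\end{equation}
where $s\le t$ ranges over the queries that are not inert.

Condition on the inert pairs.
Let $V_s$ be $X_{s-1}^{\sigma+e_s}$ with the values known in $\F_{s-1}^\sigma$
substituted, viewed as a vector in $L^2(\mu_p)$.
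By~(\ref{rec}), $X_t^\sigma$ with the values known in $\F_t^\sigma$ substituted is
obtained from
$$
X_0^\sigma+\sum_s\chi_{e_s}(x)\,V_s
$$
by averaging over the queried variables. Here the $\chi_{e_s}(x)$ are scalars, and
averaging does not increase the norm.
The sum is a martingale, and $|\chi_{e_s}|\le p^{-1/2}$.
Stop it just before $\sum_s\|V_s\|_2^2/p$ exceeds $b^2$, and apply Pinelis's bound
with $r=\log^2n$.
Let $b$ range over the powers of 2 from $n^{-\log n}$ up to the polynomial upper
bound. A union bound over these values proves~(\ref{norm}).

\medskip\noindent{\bf Step 4: unrolling.}
Apply~(\ref{norm}) repeatedly. This is allowed because
$\F_{s-1}^\sigma\subseteq\F_{s-1}^{\sigma+e_s}$.
We get one term for each reachable state with nonzero weight whose pairs $F$ are
all queried. That term is a nested conditional expectation of
$\E[(\partial_Fg)^2\mid\F_0^\sigma]$. Put
$$
h_W=\E\big[(\partial_Fg)^2\mid\mbox{the values on }\partial W\big].
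$$
An inert pair either lies inside $W$ or joins $U\cap U'$ to the outside of $W$.
Removing the conditioning on pairs inside $W$ costs a factor of at most
$p^{-k^2}$. So we may replace the innermost function by $p^{-k^2}h_W$, averaged over
the pairs at the vertices of $W\setminus(U\cap U')$.

Now consider the conditional expectation that belongs to a transition
$\sigma\to\sigma+e_s$. It averages over the pairs of $\partial W$ that are unqueried
before time $s$ and lie at a vertex entering $U\cap U'$ in this transition.
Such a vertex is an endpoint of $e_s$.
Hence the nested expectation is at most $p^{-k^2}$ times the average of $h_W(z)$,
where $z$ is as in Lemma~\ref{count}. The cut times are:
\begin{itemize}
\item $\infty$ for the endpoints of $e$ (their unqueried pairs are independent of
the run, so they may be replaced by fresh bits);
\item $0$ for the vertices outside $U\cap U'$;
\item for each other vertex, the time of the pair through which it entered
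$U\cap U'$.
\end{itemize}

\medskip\noindent{\bf Step 5: summing.}
Average over the timestamps, sum over $e$, and group the terms by the isomorphism
type of $e$ together with the sequence of pairs in $F$.
There are $O(1)$ types, and for each type the family $h_W$ is equivariant.
Since $F$ is determined by its matching up to $O(1)$ choices, a type whose matching
has size $i$ satisfies
$$
\sum_W\E[h_W]=O\Big(\sum_e\sum_H|H|^i\,\hat g_e(H)^2\Big)
\lesssim M^i\sum_e\E[g_e^2].
$$
In the first term of~(\ref{split}), both $e$ and the matching are queried, so
Lemma~\ref{count} gives a factor $\delta^{i+1}$.
In the second term it gives a factor $\delta^j$.
The left side of~(\ref{goal}) is therefore
$$
\lesssim\Big(\delta\sum_{i<j}(\delta M)^i+n^2(\delta M)^j\Big)\sum_e\E[g_e^2].
$$
Since $\delta M=n^{-\eta}$ and $n^{2-\eta j}\le\delta$, this proves~(\ref{goal}).
\qed

\section{Proof of Lemma~\ref{count}}\label{appcount}

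We start with two facts about a $\mu_p$-distributed string $z$.
For a set $B$ of at most $k$ vertices, divide the other vertices into
\emph{classes} according to their neighborhoods in $B$.
Except with negligible probability, every class has at least $np^k/2$ vertices,
even after $k$ vertices are removed.

\medskip\noindent{\bf Fact A.}
\emph{Let $\phi\ge0$ be a polynomially bounded function of $z$ on $\partial W$,
invariant under permutations of $V\setminus W$, and let $w\in W$.
Suppose a randomized tree has read at most $2\lambda n$ of the pairs of $\partial W$
at $w$. Then the average of $\phi$ over the unread ones is $\lesssim$ its average
over all of them.}

Fix $z$ away from $w$, and form the classes of $V\setminus W$ with respect to $W-w$.
Then $\phi$ depends only on the number $K$ of neighbors of $w$ in each class.
Consider a class of size $N$, and put $\kappa=\sqrt{p(1-p)N}$.
Suppose $s$ of its pairs have been read and $y$ of them are edges.
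Then $s\le4N/\log^6n$. Each read gives a fresh $p$-biased bit, so except with
negligible probability,
$$
|y-ps|\le\sqrt{p\lambda n}\,\log n\le2\kappa/\log^2n
\qquad\mbox{and}\qquad|K-pN|\le\kappa\log n .
$$
Given the reads, $K$ has law $y+\mathrm{Bin}(N-s,p)$.
For small $\alpha$ we have $\kappa\ge n^{1/3}$.
By the local limit theorem, in the above range this law agrees with
$\mathrm{Bin}(N,p)$ pointwise up to a factor $1+o(1)$.
Multiplying over the at most $2^k$ classes proves the fact.

\medskip\noindent{\bf Fact B.}
\emph{Fix some positions in $W$, and let $B$ be the sub-tuple in those positions.
Let $\phi_W\ge0$ be equivariant and polynomially bounded, and suppose that it
depends only on the pairs between $B$ and $V\setminus W$.
Let $\bar\phi_B$ be the average of $\phi_W$ over all tuples $W$ that extend $B$.
Then $\phi_W(z)\lesssim\bar\phi_B(z)$.}

By equivariance, $\phi_W(z)$ is unchanged when the vertices of $W\setminus B$ are
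replaced by others from the same classes with respect to $B$.
At least a $(p^k/4)^k$ fraction of all extensions arise in this way.

\medskip
We now prove the lemma. Whether a queried pair is copied into $z$ is decided before
its value is seen. So $z$ has law $\mu_p$, and the run is a randomized tree on $z$
that answers its other queries with private bits.

Split the sum according to the sub-tuple $B$ of vertices whose completion begins
before their cut time. There are at most $2^k$ patterns.
For $w\in W\setminus B$, at most $2\lambda n$ pairs at $w$ are copied from $x$, and
the rest are fresh. Apply Fact~A to these vertices one at a time.
This replaces $h_W$ by its average $\phi_W$ over all their pairs.
Then $\phi_W$ is equivariant and depends only on the pairs between $B$ and
$V\setminus W$.

For $w\in B$, the copied pairs are those queried before the completion of $w$,
together with those in the completion whose timestamp is below some $\theta_w$.
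Here $\theta_w$ is either 1 or the timestamp $t(w,w_b)$ of the specified pair.
So $\theta_w$ is independent of the timestamps on $\partial W$, of the set of queried
pairs, and of the set of heavy vertices.
It therefore suffices to treat a fixed value of $\theta$ for each position of $B$.

With these values fixed, define $z$ on all of $\partial B$ by the same rule.
It no longer depends on $W\setminus B$.
Of the conditions that define the pattern, we keep only that the vertices of $B$ are
heavy. By Fact~B we may replace $\phi_W(z)$ by $\bar\phi_B(z)$.

At least $i-|B|$ of the $i$ required pairs are disjoint from $B$, and there are at
most $4\delta'n^2$ choices for each of them as an ordered pair.
So the number of admissible tuples $W$ that extend a given $B$ is
$O(\delta'^{\,i-|B|}n^{l-|B|})$.
Write $\bar h$ for the common value of $\E[h_W]$. It remains to show that
\begin{equation}\label{heavy}
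\sum_B\E\big[\one[\mbox{all vertices of $B$ are heavy}]\,\bar\phi_B(z)\big]
\lesssim(\delta'n)^{|B|}\,\bar h .
\end{equation}

We prove this by induction on $|B|$, for every polynomially bounded equivariant
family with mean $\bar h$. The case $|B|=0$ is trivial.
Split the sum by the position of the vertex $w\in B$ that is completed last.
Condition on the run up to the start of this completion, and on $z$ at the other
vertices of $B$.
The indicator is now determined, at most $2\lambda n$ pairs of $z$ at $w$ have been
read, and the remaining ones are independent $p$-biased bits.

By Fact~A we may average $\bar\phi_B$ over all pairs at $w$.
By Fact~B we may then average over the identity of $w$.
This leaves an equivariant function of $z$ on $\partial(B-w)$ with the same mean
$\bar h$. There are at most $\delta'n$ choices for the heavy vertex $w$, so
(\ref{heavy}) follows from the induction hypothesis.

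Altogether the sum in the lemma is $\lesssim\delta'^{\,i}n^l\bar h$, which is
$\lesssim\delta^i\sum_W\E[h_W]$.
\qed

\end{document}
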